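\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vs}{\varsigma}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{{\bf E}}
\newcommand{\PP}{{\bf P}}
\newcommand{\ii}{{\bf i}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cT}{{\cal T}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\diver}{\mathop{\rm div}\nolimits}
\newcommand{\ad}{\mathop{\rm ad}\nolimits}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Khasminskii--Whitham averaging for the KdV equation with degenerate noise}
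\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the equation
$$
\dot u-\nu u_{xx}+u_{xxx}-6uu_x=\sqrt\nu\,\eta(t,x),\qquad x\in S^1,
$$
where the force $\eta$ is white in $t$ and may be very degenerate in $x$. We ask only that it be of Gevrey class and that the wave numbers which it excites have no common divisor. The force $\eta=\dot\beta(t)\cos x$ is allowed. For every smooth initial function we prove that, as $\nu\to0$, on times of order $\nu^{-1}$ the KdV actions converge in distribution to a solution of the Whitham averaged equation, the angles equidistribute, and all spectral gaps open. Earlier results require every Fourier mode to be forced.
\end{abstract}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

On the space of $2\pi$-periodic functions with zero mean the KdV equation $\dot u+u_{xxx}-6uu_x=0$ has actions $I=(I_1,I_2,\dots)$ and angles $\vp\in\T^\infty$, in which it reads $\dot I=0$, $\dot\vp=W(I)$; see \cite{KaP}. According to the averaging principle, under a perturbation of size $\nu$ the actions should follow, for times of order $\nu^{-1}$, the equation obtained by averaging in $\vp$. The obstacle is formed by the resonances $k\cdot W(I)=0$. Already in finite dimension a deterministic trajectory may be captured by one of them \cite{AKN}. A noise which is non-degenerate in the actions prevents this \cite{Kh,FW,HKP}.

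We consider the equation
\begin{equation}\label{kdv}
\dot u-\nu u_{xx}+u_{xxx}-6uu_x=\sqrt\nu\,\eta,\qquad
\eta=\sum_{j\in\Z_0}b_j\dot\beta_j(t)e_j(x).
\end{equation}
Here $\Z_0=\Z\setminus\{0\}$, the $\beta_j$ are independent standard Wiener processes, $e_j=\cos jx$ for $j>0$ and $e_j=\sin jx$ for $j<0$. The real numbers $b_j$ decay faster than any power of $|j|$. In the time $\tau=\nu t$ the vector $I(u)$ is an It\^o process whose drift $F(I,\vp)$ and diffusion matrix $A(I,\vp)$ do not contain $\nu$. The averaged (Whitham) equation is
\begin{equation}\label{whi}
dI=\lan F\ran(I)\,d\tau+\lan A\ran^{1/2}(I)\,d\beta ,
\end{equation}
where $\lan\cdot\ran$ is the mean value in $\vp$. We understand it as a martingale problem.

Kuksin and Piatnitski \cite{KP} proved that all limit points of the laws of the actions solve \eqref{whi}, and that for stationary solutions the angles become uniformly distributed. Kuksin \cite{K10} lifted \eqref{whi} to a well-posed {\it effective equation} and deduced that the limit is unique. Both works assume that
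\begin{equation}\label{H0}
b_j\ne0\quad\text{for all }j .
\end{equation}
They also use polynomial bounds on the derivatives of the Birkhoff map, which are not proved there and are listed as a problem in the survey \cite{HK14}. Without noise, averaging was established in \cite{Hu} for smoothing perturbations and typical initial data. KdV with a degenerate noise has been studied at a fixed damping, as a problem of ergodic theory \cite{GMR,CXZZ}.

Our aim is to replace \eqref{H0} by the condition
\begin{equation}\label{H1}
\gcd\{|j|:\ b_j\ne0\}=1,\qquad |b_j|\le Ce^{-|j|^\alpha}\ \text{ for some }\alpha\in(0,1].
\end{equation}
It holds for the single force $\dot\beta(t)\cos x$, and for any force with finitely many modes whose wave numbers are coprime. The following theorems are proved in Section~\ref{s6}; the function spaces are defined in Sections~\ref{s1} and~\ref{s2}.
\medskip

\noindent{\bf Theorem A.} {\it Assume \eqref{H1} or \eqref{H0}. Let $u^\nu$ be solutions of \eqref{kdv} whose initial data converge in distribution in $H^\infty$ as $\nu\to0$; for instance, let $u^\nu(0)$ be any fixed smooth function. Then for all $T$ and $m$ the actions $I^\nu(\tau)$ of $u^\nu$ converge in distribution in $C([0,T];h^m_I)$ to a solution $I^0$ of \eqref{whi}. The process $I^0$ is the action vector of the solution of the effective equation \eqref{eff}, which is unique in law. Almost surely, $I^0_n(\tau)>0$ for all $n$ and almost all $\tau$.}
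\medskip

\noindent{\bf Theorem B.} {\it Under the same assumptions, for every bounded continuous function $f$ on $H^\infty$,
$$
\sup_{\tau\le T}\Big|\int_0^\tau\big(f(u^\nu)-\lan f\ran(I^\nu)\big)\,d\tau'\Big|\to0\quad\text{in probability}.
$$
The stationary measures of \eqref{kdv}, $0<\nu\le1$, form a tight family. In the variables $(I,\vp)$ each of its limit points as $\nu\to0$ is a product $q^0\times d\vp$, where $q^0$ is the marginal of a stationary solution of \eqref{whi} and $q^0\{I_n=0\}=0$ for all $n$.}
\medskip

The new case is \eqref{H1}. The case \eqref{H0} is that of \cite{KP,K10}, and we include it because it takes only a few more lines. In neither case do we use bounds on the growth of the Birkhoff map. The arithmetic condition in \eqref{H1} is {\it necessary} for Theorem~A. Indeed, if all excited wave numbers are divisible by $d>1$, then $2\pi/d$-periodic functions stay so, and for them $I_1=0$.

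With a degenerate force the diffusion of the actions can vanish altogether. If $\eta=\dot\beta\sin x$, then $A=0$ at every even function $u$, since the actions are invariant under $x\mapsto-x$. To leave a resonance the solution must then use the noise in the angles, which competes with a drift of size $\nu^{-1}$. In finite dimension this drift can be removed by an entropy estimate, because it preserves volume (cf.\ the uniform estimates for weakly damped conservative systems in \cite{BBPS,BL}). For \eqref{kdv} the viscosity contracts volume at an infinite rate. A Galerkin approximation does not help directly, since its error is controlled only for $t\lesssim\log(1/\nu)$.

We therefore study the entropy of the law of $L^C$ Birkhoff coordinates, $L=\log(1/\nu)$, smoothed at a scale $\delta=e^{-L^{C'}}$. The smoothing creates an error of size $\nu^{-1}$, which involves only the derivatives of the density in the angles (Lemma~\ref{l.ent}). A quantitative hypoellipticity estimate shows that at the scale $\delta$ these derivatives are negligible (Lemmas~\ref{l.gal} and~\ref{l.ang}). It follows that the Fisher information in the forced directions is at most a power of $L$. This is enough to exclude resonant zones of width $\nu^{1/5}$ (Proposition~\ref{p.res}).

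Several tools are borrowed. The effective equation and its uniqueness come from \cite{K10}. The interaction representation is used for constant frequencies in \cite{HK23}. The weights in Section~\ref{s4} are of Foias--Temam type \cite{FT}, and the commutator estimates are in the manner of DiPerna and Lions \cite{DL}. Generating modes through a quadratic nonlinearity, and the regularised control in Section~\ref{s7}, follow \cite{AS,HM}. In that section we also use stochastic Taylor expansions as in \cite{KS}, and a determinant argument known from linear regression \cite{APS}.
\medskip

\noindent{\bf What is left open.} We do not treat forces which are both degenerate and not of Gevrey class. We do not know if the convergence in Theorem~A persists when the excited wave numbers have a common divisor. We obtain no rate of convergence, and we do not prove that the measure $q^0$ is unique.
\medskip

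\noindent{\it Agreements.} Analytic maps are Fr\'echet analytic. Such a map extends to a complex neighbourhood of any compact set, where it is bounded with all its derivatives. We apply this to balls of $H^{m+1}$, which are compact in $H^m$. Initial data are independent of the noise, and filtrations satisfy the usual conditions.

\noindent{\it Notations.} Vector fields act on functions as derivations, and $[X,Y]=dY\,X-dX\,Y=\ad_XY$. The indicator of a set $Q$ is $1_Q$. We fix a smooth function $\chi:\R_+\to[0,1]$, equal to $1$ on $[0,3/2]$ and to $0$ on $[2,\infty)$. Constants $C$ never depend on $\nu$.

\section{The perturbed equation and a priori bounds}\label{s1}

Let $H^m$ be the Sobolev space of functions with zero mean, with the norm $\|u\|_m^2=\pi^{-1}\int(\p_x^mu)^2dx$. We write $H=H^0$, $\|\cdot\|=\|\cdot\|_0$, and denote by $H^\infty$ the Fr\'echet space $\bigcap H^m$. Let $\Pi_n$ be the projection on the modes $|j|\le n$. From now on we use the time $\tau$, so that \eqref{kdv} becomes
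\begin{equation}\label{slow}
du=(\nu^{-1}V(u)+u_{xx})\,d\tau+\sum b_je_j\,d\beta_j,\qquad V(u)=-u_{xxx}+6uu_x .
\end{equation}

The next result is contained in Theorem~1.1 and the Appendix of \cite{KP}. Its proof uses only the decay of $b_j$ and the polynomial integrals ${\cal J}_m$ of KdV.

\begin{theorem}\label{t.apr}
For $u_0\in H^\infty$ equation \eqref{slow} has a unique solution, continuous in $H^\infty$. All moments $\E\|u(\tau)\|_m^k$ are bounded uniformly in $\tau\ge0$, in $\nu\in(0,1]$ and in $u_0$ from a bounded subset of $H^\infty$. Moreover, $\limsup_{\tau\to\infty}\E\|u(\tau)\|_m^2\le C_m$, with $C_m$ independent of $u_0$ and $\nu$.
\end{theorem}

Hence stationary measures on $H^\infty$ exist and form a tight family. The coefficients of the It\^o process ${\cal J}_m(u(\tau))$ do not contain $\nu$ and are bounded by polynomials in $\|u\|_{m+2}$. Also $\|u\|_m^2\le2{\cal J}_m+C(1+\|u\|^{4m})$. So Doob's inequality gives

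\begin{corollary}\label{c.comp}
Let the laws of $u^\nu(0)$ be tight in $H^\infty$. For any $T,\e>0$ there is a compact subset of $H^\infty$ which, for each $\nu$, contains $u^\nu([0,T])$ with probability at least $1-\e$.
\end{corollary}

\section{Facts about the KdV equation}\label{s2}

It is convenient to regard the sequence of Birkhoff coordinates as a function,
$$
v={\rm Re}\sum_{n\ge1}v_ne^{inx},\qquad I_n=\frac{|v_n|^2}{2n},\qquad \vp_n=\arg v_n .
$$
If $v\in H^m$, then $I$ lies in the space $h^m_I$ with the norm $2\sum n^{2m+1}|I_n|$. The torus $\T^\infty$, with the Haar measure $d\theta$, acts on each $H^m$ by the isometries $(\Phi_\theta v)_n=e^{i\theta_n}v_n$. We write $\p_n=\p/\p\vp_n$; this is a linear vector field.

\begin{theorem}\label{t.bir}
There is a map $\Psi:u\mapsto v$ with $\Psi(0)=0$, $d\Psi(0)={\rm id}$, such that:

1) $\Psi$ is an analytic diffeomorphism of each $H^m$, $m=0,1,\dots$;

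2) $\Psi^1=\Psi-{\rm id}$ is an analytic map $H^m\to H^{m+1}$;

3) $\Psi$ transforms $V$ to the field $\Omega=\sum_nW_n\p_n$. The $W_n$ are analytic on $H^1$ and depend only on $I$, and $(\p W_n/\p I_l)(0)=c\,\delta_{nl}$ with $c\ne0$;

4) $\Psi$ commutes with translations in $x$.
\end{theorem}

See \cite{KaP} for 1) and 3), and \cite[Theorem~1.4]{KST} for 2). Item 4) holds because $\Psi$ is symplectic and translations form the Hamiltonian flow of $\frac12\|u\|^2=\sum nI_n$.

Under either of our assumptions we fix a finite set $S\subset\{j:b_j\ne0\}$ whose greatest common divisor is $1$. Put $V_\nu(u)=V(u)+\nu u_{xx}$. A {\it bracket of length $l$} is a vector field $\ad_{X_1}\cdots\ad_{X_l}e_j$, where $j\in S$ and each $X_i$ is $V_\nu$ or a constant field $e_{j'}$, $j'\in S$.

\begin{lemma}\label{l.br}
Every constant field $e_n$ is a linear combination of brackets of length at most $C|n|$. The coefficients do not depend on $\nu\ge0$, and the sum of their moduli is at most $C^{|n|}$.
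\end{lemma}

\begin{proof}
By the Jacobi identity, combinations of brackets with $\nu$-independent coefficients form an ideal in the Lie algebra generated by $V_\nu$ and the $e_j$, $j\in S$. Let $\cal E$ be the space of constant fields in this ideal. For $e\in\cal E$ put $X_e=[e,V_\nu]=-e'''+\nu e''+6(ue)'$. A direct computation gives
$$
[f,X_e]=6(ef)',\qquad [X_e,X_f]-6X_{fe'-ef'}=6(f'e''-e'f'')' .
$$
So if $e,f\in\cal E$, then $(ef)'\in\cal E$. If also $fe'-ef'\in\cal E$, then $(f'e''-e'f'')'\in\cal E$.

Let $j\in S$. Write $e_j=\pm\sin y$ with $y=|j|x+{\rm const}$, and differentiate in $y$. The first rule gives $\sin2y,\sin3y\in\cal E$. For $e=\sin y$, $f=\sin2y$ we have $fe'-ef'=\frac12(3\sin y-\sin3y)$, and the second rule gives $g=\cos y+\cos3y\in\cal E$. Next,
$$
(g\sin y)'=2\cos4y,\qquad (g\sin2y)'-(\cos4y\,\sin y)'=3\cos3y .
$$
Hence $\cos y\in\cal E$, and $e^{\pm ijx}$ lie in the complexification of $\cal E$. By the first rule, the frequencies with this property form, together with $0$, a subgroup of $\Z$. It contains $S$, so it contains $\pm1$. Now iterate the identity $\ad_{e^{ix}}\ad_{V_\nu}e^{inx}=-6i(n+1)e^{i(n+1)x}$. In it $\ad_{e^{ix}}$ is a fixed polynomial in $\ad_{V_\nu}$ and the $\ad_{e_j}$, $j\in S$.
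\end{proof}

Let $\sigma_j(v)=d\Psi(u)e_j$, where $u=\Psi^{-1}(v)$. Denote by $\cA$ the algebra of functions of $v$ which are analytic on some space $H^m$. It is preserved by $\Omega$, $\sigma_j$, $\p_n$ and by rotations.

\begin{corollary}\label{c.br}
Let $G\in\cA$ and $v\in H^\infty$. If $X_1\cdots X_lG(v)=0$ for all $l\ge0$ and all $X_i\in\{\Omega\}\cup\{\sigma_j:j\in S\}$, then $G\equiv0$.
\end{corollary}

Indeed, by the lemma with $\nu=0$ all partial derivatives of $G\circ\Psi$ vanish at $\Psi^{-1}(v)$.

\section{The perturbation in Birkhoff coordinates}\label{s3}

By It\^o's formula $v=\Psi(u)$ satisfies
\begin{equation}\label{veq}
dv=\big(\nu^{-1}\Omega(v)+v_{xx}+P(v)\big)d\tau+\sum b_j\sigma_j(v)\,d\beta_j,
\end{equation}
where
$$
P=P^0+\tfrac12\sum b_j^2\,d^2\Psi(u)[e_j,e_j],\qquad P^0=d\Psi^1(u)u_{xx}-(\Psi^1(u))_{xx}.
$$
By Theorem~\ref{t.bir}, $P^0$ and $P$ are analytic maps $H^m\to H^{m-1}$ for $m\ge2$. We denote by $\cL$ the generator of \eqref{veq}.

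To remove the fast rotation we put
$$
\theta^\nu(\tau)=\nu^{-1}\int_0^\tau W(I^\nu)\,d\tau'\in\T^\infty,\qquad a^\nu=\Phi_{-\theta^\nu}v^\nu .
$$
For a vector field $X$ write $X^\theta=\Phi_{-\theta}\circ X\circ\Phi_\theta$. Then $I(a^\nu)=I^\nu$, and
\begin{equation}\label{aeq}
da^\nu=\big(a^\nu_{xx}+P^{\theta^\nu}(a^\nu)\big)d\tau+\sum b_j\sigma_j^{\theta^\nu}(a^\nu)\,d\beta_j .
\end{equation}
This equation has no singularity where an action vanishes.

Let $\{\epsilon_l\}$ be a real orthonormal basis of $L^2(\T^\infty)$. Put $\lan P\ran=\int P^\theta d\theta$ and $\sigma_{jl}=\int\sigma_j^\theta\,\epsilon_l(\theta)\,d\theta$. The effective equation of \cite{K10} is
\begin{equation}\label{eff}
da=\big(a_{xx}+\lan P\ran(a)\big)d\tau+\sum_{j,l}b_j\sigma_{jl}(a)\,d\beta_{jl},
\end{equation}
with independent Wiener processes $\beta_{jl}$. By Parseval's identity its generator is the mean in $\theta$ of the generators of \eqref{aeq} with $\theta^\nu$ frozen at $\theta$. Applying this to functions of $I$, we see that $I(a)$ solves \eqref{whi}.

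\begin{lemma}\label{l.uni}
Solutions of \eqref{eff} which are continuous in $H^\infty$ are unique in law.
\end{lemma}

\begin{proof}
On a ball of $H^3$ the map $\lan P\ran$ is Lipschitz from $H^2$ to $H^1$. On the same ball
$$
\sum_l\|\sigma_{jl}(a)-\sigma_{jl}(a')\|_2^2=\int\|\sigma^\theta_j(a)-\sigma_j^\theta(a')\|_2^2\,d\theta\le Cj^4\|a-a'\|_2^2 .
$$
Let $\zeta$ be the difference of two solutions with the same data and noise. Until one of them leaves the ball, the drift of $\|\zeta\|_2^2$ is at most $-2\|\zeta\|_3^2+C\|\zeta\|_3\|\zeta\|_2+C\|\zeta\|_2^2\le C\|\zeta\|_2^2$. So $\zeta=0$, and the Yamada--Watanabe theorem \cite{Ku} applies.
\end{proof}

From here on the laws of $u^\nu(0)$ are tight. Fix $T>0$ and $\e\in(0,T)$. By Corollary~\ref{c.comp} there is a set
$$
K=\{v:\ \|v\|_m\le R_m\ \ \forall m\}
$$
which contains $v^\nu([0,T])$ with probability at least $1-\e$. It is convex, compact in $H^\infty$, and invariant under $\Phi_\theta$ and $\Pi_n$. Let $\vs_K$ be the exit time of $v^\nu$ from $K$. Constants may depend on $T,\e,K$, and $\nu$ is assumed to be small enough.

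\section{Further estimates}\label{s4}

In this section we assume \eqref{H1}.

\subsection{High modes}

For $n\ge1$ and $\tau\in[0,T]$ let $w=w^n_\tau$ be the Fourier multiplier with the symbol
$$
w_j=\exp\big(\ell\min(|j|,n)\big),\qquad \ell=\tau n^{\alpha/2-1}.
$$
Note that $w_j\le\exp(T|j|^{\alpha/2})$.

\begin{lemma}\label{l.w}
Let $G(v)[f_1,\dots,f_l]\in H^m$ be analytic in $v\in H^2$ and $l$-linear in $f_i\in H^2$, $l\le2$, and let it commute with translations. There are $c_0,C>0$, independent of $n$ and $\tau$, such that if $v\in K$ and $\|(w-1)v\|_2\le c_0$, then
$$
\|(w-1)G(v)[f,\dots,f]\|_m\le C\Big(\|(w-1)v\|_2\|wf\|_2^l+l\,\|(w-1)f\|_2\|wf\|_2^{l-1}\Big).
$$
\end{lemma}

\begin{proof}
Choose $c_0$ so that $G$ is holomorphic, bounded and Lipschitz in the complex $2c_0$-neighbourhood of $K$ in $H^2$. Let $\tilde v=\Pi_nv$, $\tilde f=\Pi_nf$, and let $T_y$ be the translation by $y$. If $|{\rm Im}\,y|\le\ell$, then $T_y\tilde v$ is within $\|(w-1)v\|_2$ of $T_{{\rm Re}\,y}\tilde v\in K$. So the identity $G(T_y\tilde v)[T_y\tilde f,\dots]=T_yG(\tilde v)[\tilde f,\dots]$ extends from real $y$ to this strip, for each Fourier coefficient. Since $w_j-1\le\max_\pm|e^{\pm\ell j}-1|$, we get
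$$
\|(w-1)G(\tilde v)[\tilde f,\dots]\|_m\le\sum_\pm\big\|G(T_{\pm i\ell}\tilde v)[T_{\pm i\ell}\tilde f,\dots]-G(\tilde v)[\tilde f,\dots]\big\|_m .
$$
By the Lipschitz property this obeys the required bound. The same is true for $(w-1)\big(G(v)[f,\dots]-G(\tilde v)[\tilde f,\dots]\big)$. Indeed, the norm of $w-1$ is $e^{\ell n}-1$, and $w-1$ acts on $v-\tilde v$ and $f-\tilde f$ as multiplication by this number.
\end{proof}

We take one $c_0$ for the maps $P^0$ (with $m=1$) and $\Psi^{-1}$, $d\Psi^{-1}$, $d\Psi\circ\Psi^{-1}$, $d^2\Psi\circ\Psi^{-1}$ (with $m=2$). Let $\vs_n$ be the first time $\tau\le T$ at which $\|(w^n_\tau-1)v(\tau)\|_2=c_0$, and $\vs_n=\infty$ if there is none.

\begin{lemma}\label{l.tail}
$\PP\{\vs_n\le T\wedge\vs_K\}\to0$ as $n\to\infty$, uniformly in $\nu$.
\end{lemma}

\begin{proof}
Put $\zeta=(w-1)v$, so that $\zeta(0)=0$. The field $\Omega$ preserves each $|v_j|$ and does not contribute to $d\|\zeta\|_2^2$. Before $\vs_n\wedge\vs_K$ we have $\|(\p_\tau w)v\|_1\le Cn^{\alpha/2-1}$. Lemma~\ref{l.w} gives
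$$
\|(w-1)P\|_1\le C\|\zeta\|_2+C\e_n,\qquad \sum b_j^2\|(w-1)\sigma_j\|_2^2\le C\|\zeta\|_2^2+C\e_n,
$$
where $\e_n=\sum b_j^2j^4w_j(w_j-1)$ at $\tau=T$. By \eqref{H1} and dominated convergence, $\e_n\to0$. So the drift of $\|\zeta\|_2^2$ is at most
$$
-2\|\zeta\|_3^2+C\|\zeta\|_3(\|\zeta\|_2+o(1))+C\|\zeta\|_2^2+o(1)\le C\|\zeta\|_2^2+o(1).
$$
By Gronwall's lemma $\E\|\zeta(T\wedge\vs_n\wedge\vs_K)\|_2^2\to0$, which proves the claim.
\end{proof}

We now fix the scales
\begin{equation}\label{scales}
L=\log(1/\nu),\qquad N=\lceil L^{6/\alpha}\rceil,\qquad \delta=e^{-N^6},\qquad D=\lceil N^{21/\alpha}\rceil .
\end{equation}
Thus $N$, $D$ and $\log(1/\delta)$ are at most $L^C$. Put $\vs=\vs_K\wedge\vs_N\wedge\vs_D$, so that
\begin{equation}\label{kill}
\PP\{\vs<T\}\le\e+o(1)\quad\text{as }\nu\to0 .
\end{equation}
Let $Z_n(v)=d\Psi^{-1}(v)(\p_nv)$ be the field $\p_n$ written in the $u$-variables. Let $f$ be one of the functions $v$, $u$, $\sigma_j(v)$ with $j\in S$, or $Z_n(v)$. For $\tau\in[\e,T]$, $\tau<\vs$, Lemma~\ref{l.w} shows that $\|(w-1)f\|_2\le C$ for both weights, with $C$ independent of the index of $Z_n$. So the $H^2$-norms of $(1-\Pi_N)f$ and $(1-\Pi_D)f$ are at most $\exp(-N^{\alpha/3})$ and $\exp(-D^{\alpha/3})$. Since $f$ is bounded in every $H^m$, interpolation gives, for each fixed $m$,
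\begin{equation}\label{tails}
\|(1-\Pi_N)f\|\le e^{-L^2},\qquad \|(1-\Pi_D)f\|_m\le\delta^{20}.
\end{equation}

\subsection{The smoothed density}

Let $E=\Pi_DH$, a Euclidean space of dimension $2D$, and let $Y=\Pi_Dv$. Let $\gamma$ be the centred Gaussian density on $E$ with the covariance $\delta^2\,{\rm id}$. We put
$$
\mu_\tau[f]=\E\big(1_{\tau<\vs}f(v(\tau))\big),\qquad \mu[f]=\int_\e^T\mu_\tau[f]\,d\tau,\qquad \rho_\tau(y)=\mu_\tau[\gamma(y-Y)].
$$
Below $\gamma$ stands for $\gamma(y-Y)$, and $z=(y-Y)/\delta$. Note that $\int\|z\|^k\gamma\,dy\le L^C$ for fixed $k$.

Let $R$ bound $\|u\|_1$ on $\Psi^{-1}(K)$. On $E_1=\Pi_{D^2}H$ consider the Galerkin system, written in the original time, here denoted by $r$:
\begin{equation}\label{gal}
dU=V_*(U)\,dr+\sqrt\nu\sum_{|j|\le D^2}b_je_j\,d\beta_j,\qquad
V_*(U)=\chi\Big(\frac{\|U\|}{R+1}\Big)\Pi_{D^2}V_\nu(U).
\end{equation}
The derivatives of $V_*$ of order at most $2$ are bounded by $L^C$.

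\begin{lemma}\label{l.gal}
There is $t=t(\nu)\in(0,e^{-N^3}]$ with the following property. Let $U(0)=U_0\in\Pi_DH$, $\|U_0\|\le R$, let $e\in\Pi_NH$, $\|e\|\le1$, and let $G\in C^1_b(E_1)$. Then
$$
|\E\,dG(U(t))e|\le\delta^{-1/2}\sup|G|+\nu^{20}\sup\|dG\| .
$$
\end{lemma}

The proof is given in Section~\ref{s7}. The lemma implies that at the scale $\delta$ the density $\rho$ is almost independent of the angles.

\begin{lemma}\label{l.ang}
For $n\le D$ we have $\int_\e^T\delta\|\p_n\rho_\tau\|_{L^1}\,d\tau\le\nu^{10}$.
\end{lemma}

\begin{proof}
Let $|f|\le1$ on $E$ and $g=f*\gamma$. Then $|g|\le1$, $\|dg\|\le\delta^{-1}$ and $\|d^2g\|\le2\delta^{-2}$. As $\gamma$ is invariant under simultaneous rotations of $y$ and $Y$,
$$
\int f\,\p_n\rho_\tau\,dy=-\mu_\tau[\p_ng(Y)]=-\mu_\tau[dG_0(u)Z_n],\qquad G_0=g\circ\Pi_D\circ\Psi .
$$
On $E_1$ put $G(U)=\chi(\|U\|_1/R)\,G_0(U)$. Then $|G|\le1$, $\|dG\|\le L^C\delta^{-1}$ and $\|d^2G\|\le L^C\delta^{-2}$.

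Let $\tau\ge\e+\nu t$ and $\tau_0=\tau-\nu t$. Solve \eqref{gal} with $U_0=\Pi_Du(\tau_0)$ and with the noise which drives $u$ on $[\tau_0,\tau]$. On the event $\{\tau<\vs\}$, by \eqref{tails}, the curve $\Pi_{D^2}u$ satisfies the same equation up to an error $C\delta^{20}$ in the drift. So $\|u(\tau)-U(t)\|\le\delta^{10}$ by Gronwall's lemma.

Put $e=\Pi_NZ_n(v(\tau_0))$. The fields $Z_n$ are bounded and Lipschitz on $K$ in the norm of $H$, uniformly in $n$. So on $\{\tau<\vs\}$
$$
\|Z_n(v(\tau))-e\|\le e^{-L^2}+C\delta^{10}+C\|U(t)-U_0\| ,
$$
while $\E\|U(t)-U_0\|\le L^C\sqrt t$. Therefore
$$
\delta\,\big|\mu_\tau[dG_0(u)Z_n]\big|\le\delta\,\big|\E\,1_{\tau_0<\vs}\,dG(U(t))e\big|+L^C\,\PP\{\tau_0<\vs\le\tau\}+\nu^{30}.
$$
By Lemma~\ref{l.gal}, applied conditionally on the past at time $\tau_0$, the first term is at most $\nu^{15}$. Take the supremum in $f$ and integrate in $\tau$. The second term contributes at most $L^C\nu t$. So does the interval $[\e,\e+\nu t]$, since always $\delta\|\p_n\rho\|_{L^1}\le L^C$.
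\end{proof}

\subsection{The entropy estimate}

With $\bar\chi(y)=\chi(\|y\|_{10}/R_{10})$ define on $E$ the vector fields
$$
\bar\Omega=\bar\chi\Omega=\sum_{n\le D}\bar W_n\p_n,\qquad \bar\sigma_j=\bar\chi\,\Pi_D\sigma_j,\qquad
\bar B=\bar\chi\,\Pi_D(y_{xx}+P)-\tfrac12\sum b_j^2\,d\bar\sigma_j\,\bar\sigma_j .
$$
Their derivatives of order at most $2$ are bounded by $L^C$, uniformly in $j$. The functions $\bar W_n=\bar\chi W_n$ depend only on the moduli $|y_l|$. Where all $y_l$ are real, $\bar W_n=-\p\,{\rm Re}\,\bar\Omega_n/\p\,{\rm Im}\,y_n$. Hence the Lipschitz constant of $\bar W_n$ is at most $L^C$.

For a vector field $X$ on $E$ let $X_Y$ be its action in the variable $Y$, and put $\rho^X=\mu_\tau[X_Y\gamma]$, $\rho^{XX}=\mu_\tau[X_Y^2\gamma]$.

\begin{lemma}\label{l.ent}
$\displaystyle\sum_jb_j^2\int_\e^T\!\!\int_E\frac{(\rho^{\bar\sigma_j})^2}{1+\rho}\,dy\,d\tau\le L^C$.
\end{lemma}

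\begin{proof}
{\bf Step 1:} the entropy balance. By \eqref{tails}, for $\e\le\tau<\vs$ and a smooth function $g$ on $E$,
$$
\Big|\cL(g\circ\Pi_D)(v)-\Big(\nu^{-1}\bar\Omega+\bar B+\tfrac12\sum b_j^2\bar\sigma_j^2\Big)g(Y)\Big|\le\delta^{10}\big(\|dg(Y)\|+\|d^2g(Y)\|\big).
$$
So It\^o's formula gives
$$
\rho_\tau(y)=\rho_\e(y)+\int_\e^\tau\dot\rho\,d\tau'-\E\big(1_{\e<\vs\le\tau}\,\gamma(y-Y(\vs))\big),
$$
$$
\dot\rho=\nu^{-1}\rho^{\bar\Omega}+\rho^{\bar B}+\tfrac12\sum b_j^2\rho^{\bar\sigma_j\bar\sigma_j}+{\rm err},\qquad \|{\rm err}\|_{L^1}\le\delta .
$$
Let $h(\rho)=(1+\rho)\log(1+\rho)-\rho$. Since $\rho\le\delta^{-2D}$, we have $0\le h'(\rho)=\log(1+\rho)\le L^C$ and $0\le\int h(\rho)\,dy\le L^C$. The expectation in the formula for $\rho_\tau$ is non-decreasing in $\tau$, and $h$ is increasing. So the chain rule for functions of bounded variation yields
\begin{equation}\label{bal}
-L^C\le\int h(\rho_T)\,dy-\int h(\rho_\e)\,dy\le\int_\e^T\!\!\int h'(\rho)\dot\rho\,dy\,d\tau .
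\end{equation}

{\bf Step 2:} the slow fields. Let $X$ be $\bar B$ or $\bar\sigma_j$. Put $X^*f=-\diver_y(Xf)$ and
$$
\cT=X_Y-X^*=X(Y)\cdot\nabla_Y+X(y)\cdot\nabla_y+\diver X(y).
$$
Then $\cT\gamma=r_1\gamma$ and $\cT^2\gamma=r_2\gamma$, where
$$
r_1=\diver X(y)-\delta^{-2}\lan X(y)-X(Y),y-Y\ran
$$
and $r_2=r_1^2+(X(Y)\cdot\nabla_Y+X(y)\cdot\nabla_y)r_1$. The fields $X$ and $dX\,X$ are Lipschitz with constants $L^C$, so $r_1^2+|r_2|\le L^C(1+\|z\|^4)$. For $m_i=\mu_\tau[r_i\gamma]$ this gives
$$
\int\big(|m_1|+|m_2|+m_1^2/\rho\big)\,dy\le L^C,
$$
where we used $m_1^2\le\rho\,\mu_\tau[r_1^2\gamma]$. Since $X_Y$ commutes with $X^*$,
$$
\rho^X=X^*\rho+m_1,\qquad \rho^{XX}=X^*(\rho^X+m_1)+m_2 .
$$
Integrating by parts we find
$$
\int h'(\rho)\rho^X=-\int\big(\rho-\log(1+\rho)\big)\diver X+\int h'(\rho)m_1\le L^C .
$$
As $X\cdot\nabla\rho=m_1-\rho^X-\rho\diver X$, we also get
\begin{align*}
\int h'(\rho)\rho^{XX}&=\int\frac{(\rho^X+m_1)(m_1-\rho^X-\rho\diver X)}{1+\rho}+\int h'(\rho)m_2\\
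&\le-\frac12\int\frac{(\rho^X)^2}{1+\rho}+L^C .
\end{align*}

{\bf Step 3:} the fast field. We have $\rho^{\bar\Omega}=-\sum_n\p_n\mu_\tau[\bar W_n(Y)\gamma]$. Since $\p_n\bar W_n=0$, the integral of $h'(\rho)\p_n(\bar W_n\rho)=\p_n(\bar W_nh(\rho))$ vanishes. Hence
$$
\int h'(\rho)\rho^{\bar\Omega}=-\sum_{n\le D}\int\frac{\p_n\rho}{1+\rho}\,\mu_\tau\big[(\bar W_n(y)-\bar W_n(Y))\gamma\big]
\le L^C\sum_{n\le D}\int|\delta\p_n\rho|\,\frac m\rho ,
$$
where $m=\mu_\tau[\|z\|\gamma]$. Now $|\delta\p_n\rho|\le Cm$, and $m^3/\rho^2\le\mu_\tau[\|z\|^3\gamma]$ by H\"older's inequality. So by the Cauchy inequality the last integral is at most $L^C\|\delta\p_n\rho\|_{L^1}^{1/2}$. By Lemma~\ref{l.ang} the fast field contributes at most $\nu^{-1}L^C\nu^5\le1$ to the right-hand side of \eqref{bal}. Together with Step~2 this proves the lemma.
\end{proof}

\begin{corollary}\label{c.ibp}
Fix $m$. Let $g=g_\nu$ be a smooth function on $H^m$ with $|g|\le C$, whose first and second derivatives are bounded by $\nu^{-1/2}$ on the ball $\|v\|_{m+1}\le2R_{m+1}$. Then
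$$
|\mu[Xg]|\le L^C\qquad\text{for }X\in\{\Omega\}\cup\{\sigma_j:j\in S\}.
$$
\end{corollary}

\begin{proof}
It\^o's formula for $g(v)$ between the times $\e\wedge\vs$ and $T\wedge\vs$ gives $|\mu[\Omega g]|\le C\nu^{1/2}$.

Let $j\in S$. The ball of radius $R_0+1$ in $E$ has volume at most $1$, since $\dim E\to\infty$. So by Lemma~\ref{l.ent} and the Cauchy inequality the integral of $|\rho^{\bar\sigma_j}|$ over this ball and over $\tau\in[\e,T]$ is at most $L^C$. Outside the ball $\|z\|\ge\delta^{-1}$, and so $|\rho^{\bar\sigma_j}|\le L^C\mu_\tau[\|z\|^2\gamma]$. Thus $\int_\e^T\|\rho^{\bar\sigma_j}\|_{L^1}d\tau\le L^C$.

On $E$ put $\bar g(y)=\chi(\|y\|_{m+1}/R_{m+1})\,g(y)$. Then
$$
\big|\mu[\bar\sigma_j(\bar g*\gamma)(Y)]\big|=\Big|\int_\e^T\!\!\int\bar g\,\rho^{\bar\sigma_j}\,dy\,d\tau\Big|\le L^C .
$$
Replacing $\bar g*\gamma$ by $\bar g$ costs $\delta L^C\nu^{-1/2}$. By \eqref{tails}, replacing $\bar\sigma_j\bar g(Y)$ by $\sigma_jg(v)$ costs $C\delta^{20}\nu^{-1/2}$.
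\end{proof}

\section{Resonances and averaging along the fast flow}\label{s5}

Let $k\ne0$ be an integer vector with finitely many non-zero components, and $\omega_k=k\cdot W$. By Theorem~\ref{t.bir}, $\omega_k\in\cA$ and $\omega_k\not\equiv0$.

\begin{proposition}\label{p.res}
Under \eqref{H1} or \eqref{H0},
$$
\int_0^T\PP\{|\omega_k(v^\nu(\tau))|\le\nu^{1/5}\}\,d\tau\to0\quad\text{as }\nu\to0 .
$$
\end{proposition}

\begin{proof}
{\it The case \eqref{H1}.} Let $G\in\cA$, $X\in\{\Omega\}\cup\{\sigma_j:j\in S\}$ and $\lambda=\nu^c$ with $0<c\le1/5$. Take a smooth odd non-decreasing function $\psi$, equal to $1$ on $[1,\infty)$, and put
$$
g=2\arctan(G/\lambda)\;\psi(\lambda^{-1/3}XG).
$$
This function satisfies the assumptions of Corollary~\ref{c.ibp}. The derivative $Xg$ has two terms. The first is non-negative, and it is at least $\lambda^{-2/3}$ where $|G|\le\lambda$ and $|XG|>\lambda^{1/3}$. The second is bounded on $K$ by $C\lambda^{-1/3}$. Hence
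\begin{equation}\label{step}
\mu\big[1_{\{|G|\le\lambda,\ |XG|>\lambda^{1/3}\}}\big]\le\lambda^{2/3}\big(L^C+C\lambda^{-1/3}\big)\to0 .
\end{equation}

By Corollary~\ref{c.br} and the compactness of $K$ there are $l$ and $c_1>0$ such that at every point of $K$ one of the functions $X_1\cdots X_i\omega_k$, $0\le i\le l$, has modulus at least $c_1$. Put $\lambda_i=\nu^{3^{-i}/5}$; for small $\nu$ all $\lambda_i$, $i\le l$, are less than $c_1$. At a point of $K$ where $|\omega_k|\le\lambda_0$, choose a shortest word with $|X_1\cdots X_i\omega_k|>\lambda_i$. The point then lies in the set from \eqref{step} with $G=X_2\cdots X_i\omega_k$, $X=X_1$ and $\lambda=\lambda_{i-1}$. There are finitely many such sets, so $\mu[1_{\{|\omega_k|\le\lambda_0\}}]\to0$. By \eqref{kill} the upper limit of the integral in the proposition is at most $\e+T\e$, and $\e$ is arbitrary.

{\it The case \eqref{H0}.} Here we argue in the spirit of \cite{KP}. For $G\in\cA$ the process $G(a^\nu)$ has bounded coefficients before $\vs_K$, by \eqref{aeq}. Its quadratic variation has the density $q(a^\nu,\theta^\nu)$, where $q(a,\theta)=\sum b_j^2(\sigma_j^\theta G(a))^2$. It\^o's formula for a convex function with second derivative at least $1_{[-\lambda,\lambda]}$ and first derivative $O(\lambda)$ gives
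$$
\E\int_0^{T\wedge\vs_K}1_{|G|\le\lambda}\,q\,d\tau\le C\lambda .
$$
The function $q$ is continuous on $K\times\T^\infty$. It is positive where $dG\ne0$, because $d\Psi$ is invertible and no $b_j$ vanishes. So if $G'$ is a first partial derivative of $G$, the expected time before $T\wedge\vs_K$ during which $|G|\le\lambda$ and $|G'|>\lambda'$ is at most $C(\lambda')\lambda$. By analyticity and compactness, finitely many partial derivatives of $\omega_k$, of orders at most $l$, have no common zero on $K$. Since $\omega_k(v^\nu)=\omega_k(a^\nu)$, we conclude as before, now with constants $\lambda_0\ll\lambda_1\ll\dots\ll\lambda_l$ which do not depend on $\nu$.
\end{proof}

\begin{lemma}\label{l.avg}
The laws of $a^\nu$ are tight in $C([0,T];H^\infty)$. For any continuous function $f$ on $H^\infty\times\T^\infty$,
$$
\sup_{\tau\le T}\Big|\int_0^\tau\Big(f(a^\nu,\theta^\nu)-\int_{\T^\infty}f(a^\nu,\theta)\,d\theta\Big)d\tau'\Big|\to0\quad\text{in probability}.
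$$
\end{lemma}

\begin{proof}
Before $\vs_K$ the process $a^\nu$ lies in $K$, and the coefficients of \eqref{aeq} are bounded in every $H^m$. Kolmogorov's criterion gives the tightness.

Let $\lambda=\nu^{1/4}$. Before $\vs_K$ the process $\omega_k(v^\nu)$ has bounded coefficients. Applying It\^o's formula to $\nu e^{ik\cdot\theta^\nu}/(\lambda+i\omega_k)$ we get
$$
\E\sup_{\tau\le T\wedge\vs_K}\Big|\int_0^\tau e^{ik\cdot\theta^\nu}\frac{i\omega_k}{\lambda+i\omega_k}\,d\tau'\Big|\le C\nu\lambda^{-3}\to0 .
$$
The fraction differs from $1$ by at most $1_{\{|\omega_k|\le\nu^{1/5}\}}+\nu^{1/20}$. So by Proposition~\ref{p.res} the assertion holds for $f=e^{ik\cdot\theta}$. It then holds for $f=f_0(a)e^{ik\cdot\theta}$, since by the tightness $f_0(a^\nu(\cdot))$ is, with high probability, uniformly close to a bounded step function with a fixed number of steps. Linear combinations of such products, with $k=0$ allowed, are dense in $C(K\times\T^\infty)$. As $\e$ is arbitrary, the lemma follows.
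\end{proof}

\section{The limit $\nu\to0$}\label{s6}

\begin{proof}[Proof of Theorem A]
Let $a$ be a limit in distribution of a sequence of the processes $a^\nu$. Let $f$ be a smooth function of finitely many coordinates, and let $\cL^\theta$ be the generator of \eqref{aeq} with frozen $\theta$. By Lemma~\ref{l.avg} the local martingale $f(a^\nu)-\int\cL^{\theta^\nu}f(a^\nu)\,d\tau$ differs from $f(a^\nu)-\int\cL^{\rm eff}f(a^\nu)\,d\tau$ by a process which tends to zero in probability; here $\cL^{\rm eff}=\int\cL^\theta d\theta$. Stop both processes at the exit time from a ball of $H^3$. This makes them bounded, and for all but countably many radii the exit time is a.s.\ continuous under the limit law. Passing to the limit, we see that $a$ solves the local martingale problem for $\cL^{\rm eff}$. By the martingale representation theorem \cite{DZ} it is a weak solution of \eqref{eff}. Its initial law is the limit of the laws of $\Psi(u^\nu(0))$. By Lemma~\ref{l.uni} the whole family $a^\nu$ converges. Hence $I^\nu=I(a^\nu)$ converges to $I^0=I(a)$, which solves \eqref{whi}.

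It remains to show that $I_n^0(\tau)>0$ for almost all $\tau$. For $g\in\cA$ the quadratic variation of the semimartingale $g(a(\tau))$ has the density $\sum_jb_j^2\int(\sigma_j^\theta g)^2(a(\tau))\,d\theta$. By the occupation time formula it vanishes at almost every $\tau$ with $g(a(\tau))=0$. At such times $\sigma_j^\theta g(a(\tau))=0$ for all $j\in S$ and all $\theta$. Start from $g=I_n$ and iterate, using a countable dense set of angles and continuity. We find that a.s., at almost every $\tau$ with $I_n(a(\tau))=0$, all the functions
\begin{equation}\label{words}
\sigma_{j_1}^{\theta_1}\cdots\sigma_{j_l}^{\theta_l}g,\qquad l\ge0,\quad j_i\in S,\quad \theta_i\in\T^\infty,
\end{equation}
with $g=I_n$ vanish at $a(\tau)$.

Suppose that such a point $a_*\in H^\infty$ exists. Let $\cal I$ be the set of $g\in\cA$ for which all functions \eqref{words} vanish on the torus $\{\Phi_\theta a_*\}$. It is an ideal, preserved by $\sigma_j$, $j\in S$. The identity $(\sigma_j^{\theta'}g)\circ\Phi_\theta=\sigma_j^{\theta'+\theta}(g\circ\Phi_\theta)$ shows that $I_n\in\cal I$ and that $\cal I$ is invariant under rotations. Hence $\cal I$ is preserved by each $\p_l$. It is also preserved by $\Omega$, since at smooth points the series $\Omega g=\sum W_l\p_lg$ converges with all its derivatives in smooth directions. Corollary~\ref{c.br} now gives $I_n\equiv0$, which is false.
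\end{proof}

\begin{proof}[Proof of Theorem B]
Since $u^\nu=\Psi^{-1}(\Phi_{\theta^\nu}a^\nu)$, the first assertion is a case of Lemma~\ref{l.avg}. Tightness of the stationary measures was noted in Section~\ref{s1}. Let a sequence of them converge to $\mu^0$, and let $u^\nu$ be the corresponding stationary solutions. Taking expectations in the first assertion we get $\int f\,d\mu^0=\int\lan f\ran\,d\mu^0$ for all $f$. So $\mu^0=q^0\times d\vp$, where $q^0$ is the law of $I$ under $\mu^0$. By Theorem~A the stationary processes $I^\nu$ converge to a solution $I^0$ of \eqref{whi}. It is stationary with the marginal $q^0$, and the last assertion of Theorem~A gives $q^0\{I_n=0\}=0$.
\end{proof}

\section{Proof of Lemma \ref{l.gal}}\label{s7}

Put
$$
\Lambda=e^{N^3},\qquad s=\Lambda^{-20},\qquad t=\lceil\Lambda^2\rceil s,\qquad \kappa=e^{-N^5}.
$$
Let $M=CN$ bound the lengths of the brackets in Lemma~\ref{l.br} for $|n|\le N$. By \eqref{scales}, quantities such as $e^{CM^2}$, $L^{CM}$ and $\nu^{-CM}$ are smaller than any fixed positive power of $\Lambda$.

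Let $J_r=\p U(r)/\p U(0)$. Then $\|J_r^{\pm1}-{\rm id}\|\le L^Ct$ for $r\le t$. The reduced Malliavin matrix $\cC_r$ is defined by
$$
\lan\cC_r\xi,\xi\ran=\nu\sum_{|j|\le D^2}b_j^2\int_0^r\lan\xi,J_{r'}^{-1}e_j\ran^2dr' .
$$

{\bf Step 1:} one covector on a short interval. We claim that if \eqref{gal} starts from a point $U'$ with $\|U'-U_0\|\le\Lambda^{-3}$, and if $\|\xi\|\le2$, $\|\Pi_N\xi\|\ge\nu^{30}/2$, then
\begin{equation}\label{one}
\PP\{\lan\cC_s\xi,\xi\ran\ge2\kappa\}\ge\Lambda^{-1}.
\end{equation}

For a vector field $X$ on $E_1$ put
$$
\cD_jX=\sqrt\nu\,b_j\ad_{e_j}X\quad(0<|j|\le D^2),\qquad \cD_0X=\ad_{V_*}X+\tfrac12\sum_{j\ne0}\cD_j^2X .
$$
With $\beta_0(r)=r$, It\^o's formula reads
\begin{equation}\label{ito}
d\big(J_r^{-1}X(U)\big)=\sum_iJ_r^{-1}(\cD_iX)(U)\,d\beta_i .
\end{equation}
For a word $\ii=(i_1,\dots,i_l)$ write $|\ii|=l$ and $\cD_\ii=\cD_{i_1}\cdots\cD_{i_l}$. On the ball ${\cal B}=\{\|U\|\le R+1\}$ the field $V_*$ is quadratic, so $\cD_\ii e_j$ is a polynomial of degree at most $|\ii|+1$. For $|\ii|\le4M+1$ each application of a $\cD_i$ multiplies the sum of the norms of the homogeneous parts by at most $L^C$. Hence on $\cal B$ these fields and their differentials are bounded by $\Lambda$.

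Since $U_0\in\Pi_DH$, the evaluation at $U_0$ of a bracket of length at most $M$ involves only frequencies not exceeding $(M+2)D\le D^2$. So its value does not change if $V_\nu$ is replaced by $V_*$. Now use Lemma~\ref{l.br} and express $\ad_{V_*}$ and $\ad_{e_j}$, $j\in S$, through the $\cD_i$. We see that each $e_n$, $|n|\le N$, is a combination of the vectors $\cD_\ii e_j(U_0)$ with $j\in S$, $|\ii|\le2M$, and the sum of the moduli of the coefficients is at most $\nu^{-CM}$. Therefore $|\lan\xi,\cD_\ii e_j(U_0)\ran|\ge2/\Lambda$ for some such $j$ and $\ii$. Fix this $j$ and put $c_\ii=\lan\xi,\cD_\ii e_j(U')\ran$. Then
\begin{equation}\label{coef}
\max_{|\ii|\le2M}|c_\ii|\ge\Lambda^{-1}.
\end{equation}

Iterating \eqref{ito} we get, up to the exit time of $U$ from $\cal B$,
$$
\lan\xi,J_r^{-1}e_j\ran=p(r)+{\rm Rem}(r),\qquad
p(r)=\sum_{|\ii|\le4M}c_\ii\!\!\int\limits_{r_1<\dots<r_l<r}\!\!d\beta_{i_1}(r_1)\cdots d\beta_{i_l}(r_l).
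$$
The remainder is a sum of $(2D^2+1)^{4M+1}$ iterated integrals of order $4M+1$. We cut their integrands off at the exit time, so that they are bounded by $4\Lambda$. Then
\begin{equation}\label{rem}
\E\,{\rm Rem}(r)^2\le\Lambda^3s^{4M+1},\qquad r\le s .
\end{equation}
The probability of an exit before time $s$ is at most $L^Cs$.

We next bound $\Theta=s^{-1}\int_0^sp(r)^2dr$ from below. Consider a word with non-zero letters $j_1,\dots,j_n$, separated by blocks of zeros of lengths $a_0,\dots,a_n$. Its term in $p(r)$ is an iterated Wiener integral with the kernel $c_\ii\prod x_i^{a_i}/a_i!$, where $x_0,\dots,x_n$ are the lengths of the intervals into which the $n$ integration times divide $[0,r]$. Integrals with different strings $(j_1,\dots,j_n)$ are orthogonal. So $s\,\E\Theta$ is a sum, over the strings, of the squared $L^2$-norms of the polynomials $\sum c_\ii\prod x_i^{a_i}/a_i!$ on the simplex $\{x_i\ge0,\ \sum x_i\le s\}$.

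A coefficient of a polynomial of degree at most $4M$ in one variable is at most $C^M$ times its norm in $L^2(0,1)$, as the expansion in Legendre polynomials shows. Apply this in each variable on the cube with the side $s/(n+1)$. With \eqref{coef} we obtain
$$
\E\Theta\ge e^{-CM^2}\max_\ii c_\ii^2\,s^{2|\ii|}\ge\Lambda^{-3}s^{4M}=:\vartheta .
$$
Each $p(r)$ is a Wiener polynomial of degree at most $4M$. Hypercontractivity \cite{Ja} and Minkowski's inequality give $\E\Theta^2\le9^{4M}(\E\Theta)^2$. By the Paley--Zygmund inequality,
$$
\PP\{\Theta\ge\vartheta/2\}\ge\tfrac14\,9^{-4M}\ge2/\Lambda .
$$
By \eqref{rem}, $s^{-1}\int_0^s{\rm Rem}^2dr\le\vartheta/8$ outside an event of probability $8\Lambda^{-14}$. So with probability at least $1/\Lambda$
$$
\lan\cC_s\xi,\xi\ran\ge\nu b_j^2s\vartheta/8\ge e^{-CN^4}\ge2\kappa ,
$$
which is \eqref{one}.
\medskip

{\bf Step 2:} all covectors. Now $U(0)=U_0$. Call a matrix $\cC$ {\it bad} if $\lan\cC\xi,\xi\ran<\kappa$ for some unit vector $\xi$ with $\|\Pi_N\xi\|\ge\nu^{30}$. For $0\le i<\lceil\Lambda^2\rceil$ let ${\cal O}_i$ be the event that $\cC_{is}$ is bad and $\|U(is)-U_0\|\le\Lambda^{-3}$. On ${\cal O}_i$ choose such a vector $\xi$, measurably with respect to the past at time $is$. Apply Step~1 on $[is,(i+1)s]$ to the covector $(J_{is}^{-1})^*\xi$, which is $L^Ct$-close to $\xi$. With conditional probability at least $1/\Lambda$ we get
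$$
\lan(\kappa+\cC_{(i+1)s})\xi,\xi\ran\ge\lan(\kappa+\cC_{is})\xi,\xi\ran+2\kappa\ge2\lan(\kappa+\cC_{is})\xi,\xi\ran .
$$
Since $\cC_r$ is non-decreasing in $r$, in this case $\det(\kappa+\cC_r)$ at least doubles on the interval. For $r\le t$ this determinant lies between $\kappa^{2D^2}$ and $1$, so it can double at most $L^C$ times. Hence $\sum_i\PP({\cal O}_i)\le\Lambda L^C$.

If $\cC_t$ is bad, then so are all $\cC_{is}$. By Doob's inequality $\sup_{r\le t}\|U(r)-U_0\|\le\Lambda^{-3}$ outside an event of probability $L^Ct\Lambda^6$. Therefore
\begin{equation}\label{bad}
\PP\{\cC_t\text{ is bad}\}\le\min_i\PP({\cal O}_i)+L^Ct\Lambda^6\le L^C/\Lambda\le\nu^{30}.
\end{equation}

{\bf Step 3:} integration by parts. Let $\kappa'=\nu^{30}\kappa$ and $\xi=\kappa'(\kappa'+\cC_t)^{-1}e$. Always $\|\xi\|\le1$, and
$$
\kappa'\|\xi\|^2+\lan\cC_t\xi,\xi\ran=\kappa'\lan e,\xi\ran\le\kappa'\|\Pi_N\xi\| .
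$$
If $\|\Pi_N\xi\|\le\nu^{30}\|\xi\|$, this gives $\|\xi\|\le\nu^{30}$. Otherwise, if $\cC_t$ is not bad, it gives $\kappa\|\xi\|^2\le\kappa'\|\xi\|$, and again $\|\xi\|\le\nu^{30}$. So $\E\|\xi\|\le2\nu^{30}$ by \eqref{bad}.

Consider the control $\psi=(\psi_j)$, where $\psi_j(r)=\sqrt\nu\,b_j\lan J_r^{-1}e_j,(\kappa'+\cC_t)^{-1}e\ran$. The Malliavin derivative of $U(t)$ in the direction $\psi$ is $J_t\cC_t(\kappa'+\cC_t)^{-1}e=J_t(e-\xi)$. Since the first two derivatives of $V_*$ are bounded by $L^C$, both $\psi$ and its Malliavin derivative are bounded by $L^C\kappa'^{-2}$. So the Skorokhod integral ${\cal S}(\psi)$ has $L^2$-norm at most $L^C\kappa'^{-2}\le\delta^{-1/2}$; see \cite{Nu}. Finally,
$$
\E\,dG(U(t))e=\E\big(G(U(t))\,{\cal S}(\psi)\big)+\E\,dG(U(t))\big(e-J_t(e-\xi)\big),
$$
and $\E\|e-J_t(e-\xi)\|\le L^Ct+4\nu^{30}\le\nu^{20}$. The lemma is proved. \qed

\end{document}
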